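# Symmetry of Solutions to the Mean Field Equation on $\mathbb S^2$ for $\alpha\ge\frac13$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every solution of
$$\frac\alpha2\Delta u+e^u-1=0\quad\text{on }\mathbb S^2$$
is symmetric about two orthogonal planes, provided that $\frac13\le\alpha<1$. Gui and Moradifam obtained symmetry in this range under a hypothesis on all great circles; no hypothesis is needed here. We also prove that every axially symmetric solution in this range is even. Both statements are parts of a conjecture of Shi, Sun, Tian and Wei, which we do not prove in full. The argument rests on two new tools: a sphere covering inequality with an integral hypothesis, and a degree argument on the space of conformal half-turns.

## 1. Introduction and Main Results

Let $d\omega$ be the normalized measure on $\mathbb S^2$. The Moser–Trudinger–Onofri functional is
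$$J_\alpha(u)=\frac\alpha4\int_{\mathbb S^2}|\nabla u|^2d\omega+\int_{\mathbb S^2}u\,d\omega-\ln\int_{\mathbb S^2}e^u d\omega .$$
After normalization, its critical points solve the mean field equation
$$\Delta u+\lambda(e^u-1)=0\quad\text{on }\mathbb S^2,\qquad \lambda=\frac2\alpha. \tag{1.1}$$

For $\frac12\le\alpha<1$ the only solution is $u=0$. In the axially symmetric class this is due to Gui–Wei [9] and to Lin, after earlier work of Feldman–Froese–Ghoussoub–Gui [3]. Gui–Moradifam [7] proved it in general with their sphere covering inequality, which settled a conjecture of Chang and Yang. The axially symmetric analogue on $\mathbb S^6$ was proved by Gui–Li–Wei–Ye [6].

Below $\frac12$ uniqueness fails: Lin [10] found nontrivial solutions for $\frac13<\alpha<\frac12$. The value $\alpha=\frac13$ arises in Bartnik's rigidity problem for the Hawking mass [12]. Shi–Sun–Tian–Wei [11] made the following conjecture.

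**Conjecture.** *For $\frac13\le\alpha<\frac12$, every solution of (1.1) is even, that is $u(-x)=u(x)$, and axially symmetric.*

They proved that even solutions are axially symmetric. Gui–Hang–Moradifam–Wang [5] weakened evenness to the assumption that all hemispheres carry the same mass. Recently Gui–Moradifam [8] proved axial symmetry under the hypothesis

$(\mathcal H)$ on every great circle, the normal derivative of $u$ vanishes somewhere.

They use $(\mathcal H)$ already to find the first plane of symmetry.

Our main result needs no hypothesis on $u$.

**Theorem 1.1.** *If $\frac13\le\alpha<1$, every solution of (1.1) is symmetric about two orthogonal planes through the origin.*

The second result concerns the remaining reflection.

**Theorem 1.2.** *Let $\frac13\le\alpha<1$, and let $u$ be a solution of (1.1) that is even in $x_1$ and in $x_2$. Then $u$ is even and axially symmetric in each of the following cases.*

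- (a) *The normal derivative of $u$ vanishes at some point of the equator $\{x_3=0\}$.*
- (b) *On one of the hemispheres $\{\pm x_3>0\}$, $u$ is nondecreasing in $|x_1|$ along every circle $\{x_2=\mathrm{const}\}$.*
- (c) *$u$ depends only on $x_3$.*

*In particular, every axially symmetric solution is even.*

Thus $(\mathcal H)$ is needed on a single great circle, and axial symmetry alone implies the Conjecture. We have not excluded solutions with two planes of symmetry that satisfy none of (a)–(c), so the Conjecture itself is not proved here.

Our argument loosely resembles the scheme of [6], which goes back to [3, 9]. There one works with $G=(1-x^2)u'$ instead of $u$ and forms a global quantity of known sign. One then estimates it piece by piece, using the positivity of $e^u$ and its vanishing center of mass.

The function $G$ is the derivative of $u$ along a conformal flow. Without axial symmetry we work with a finite conformal difference, and our pieces are nodal domains. The Gegenbauer induction of [6] is not used, but $G$ returns as a barrier in case (c). The use of reflections and of a topological obstruction is inspired by [7, 8, 11]. The level set method of the Appendix follows [4].

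Section 2 collects known facts and introduces the conformal differences. Section 3 contains the new estimates. Theorems 1.1 and 1.2 are proved in Sections 4 and 5, and the two covering inequalities in the Appendix.

## 2. Preliminaries and some basic estimates

From now on $2<\lambda\le6$, and integrals are taken with respect to standard area. Solutions of (1.1) are real analytic. Put $V=\lambda e^u$, so that
$$\int_{\mathbb S^2}V=4\pi\lambda\le24\pi. \tag{2.1}$$
We recall two results from [11].

**Lemma 2.1** (Kazdan–Warner identity). *$\int_{\mathbb S^2}Vx_j=\int_{\mathbb S^2}ux_j=0$ for $j=1,2,3$.*

**Lemma 2.2.** *A solution that is even in each of $x_1,x_2,x_3$ is axially symmetric.*

Call a positive analytic function $A$ on $\mathbb S^2$ a *Bol density* if $\Delta\ln A+A>2$. This says that the metric $Ag_{\mathbb S^2}$ has curvature less than $\frac12$. The function $V$ is a Bol density, and so are its conformal pullbacks. Write
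$$A(E)=\int_EA,\qquad \ell_A(\Gamma)=\int_\Gamma\sqrt A,\qquad P(m)=\sqrt{m(8\pi-m)/2}.$$

Bol's inequality [1, 2] states that a smooth Jordan domain of area $m$, in a metric of curvature at most $K$, has perimeter at least $\sqrt{m(4\pi-Km)}$. It gives the following.

**Lemma 2.3.** *Let $A$ be a Bol density. If $E$ is a smooth Jordan domain with $A(E)\le8\pi$, then $\ell_A(\partial E)>P(A(E))$. The same holds for every nonempty smooth open set $E\Subset O$, where $O\ne\mathbb S^2$ is open, simply connected and $A(O)\le8\pi$.*

The second statement follows by filling the holes of $E$, since $P$ is subadditive and $P(m)=P(8\pi-m)$. The bound on $A(O)$ cannot be dropped, so multiply connected nodal domains will need some care.

For $e\in\mathbb S^2$, let $R=R_e$ be the rotation by $\pi$ about $e$. For $m\in e^\perp$ with $|m|<1$, consider the Möbius map and its Jacobian
$$T(x)=m+(1-|m|^2)\frac{x+m}{|x+m|^2},\qquad J(x)=\frac{(1-|m|^2)^2}{|x+m|^4}.$$
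To the parameter $\xi=(e,m)$ we attach
$$A=(V\circ T)J,\qquad B=A\circ R,\qquad w=u\circ T+\tfrac\lambda2\ln J,\qquad D=w-w\circ R. \tag{2.2}$$
Then $A$ and $B$ are Bol densities of mass $4\pi\lambda$. Since $\Delta\ln J=2-2J$, we have $\Delta w=\lambda-A$. Hence
$$-\Delta D=A-B,\qquad D\circ R=-D,\qquad D-\ln\frac AB=\frac{\lambda-2}2\ln\frac J{J\circ R}. \tag{2.3}$$
If $D\equiv0$, then $A=B$ and $J=J\circ R$. This forces $m=0$ and $u\circ R_e=u$.

## 3. Refined Estimates

Whenever $-\Delta D=A-B$, define
$$I(\Omega)=\int_\Omega|\nabla D|^2-\int_\Omega(A-B)\ln\frac AB .$$
The center of mass condition gives this quantity a sign.

**Proposition 3.1.** *For the functions (2.2), $I(\mathbb S^2)\ge0$.*

*Proof.* The Jacobian of $\varphi=TRT^{-1}$ has the form $J_\varphi(y)=(c+b\cdot y)^{-2}$ with $c>0$ and $c^2-|b|^2=1$. Also $J_\varphi\circ T=(J\circ R)/J$. By (2.3),
$$I(\mathbb S^2)=\int(A-B)\Big(D-\ln\frac AB\Big)=(\lambda-2)\int A\ln\frac J{J\circ R}=2(\lambda-2)\int V\ln(c+b\cdot y).$$
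By concavity, $\ln(c+|b|t)\ge t\ln(c+|b|)$ for $|t|\le1$. Lemma 2.1 now gives the claim. ∎

The sphere covering inequality of [7] requires a pointwise ordering of two source terms, which fails for (2.2). The next theorem replaces that ordering by an integral condition. Its proof is in the Appendix.

**Theorem 3.2.** *Let $A,B$ be Bol densities and $-\Delta D=A-B$ on $\mathbb S^2$. Let $\Omega$ be a component of $\{D>0\}$ contained in a simply connected open set $O\ne\mathbb S^2$. If $I(\Omega)\ge0$, then*
$$A(O)>4\pi\qquad\text{and}\qquad\max\{A(O),\,B(O),\,A(\Omega)+B(\Omega)\}>8\pi. \tag{3.1}$$
*In particular $A(O)+B(O)>8\pi$.*

The following consequence is essentially contained in [8]. We include the short proof.

**Lemma 3.3.** *Let $\sigma$ be the reflection in a great circle $C$. If the normal derivative of $u$ has at least three zeros on $C$, counted with multiplicity, then $u\circ\sigma=u$.*

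*Proof.* Suppose $D=u-u\circ\sigma\not\equiv0$, and take $A=V$, $B=V\circ\sigma$. Then $D=\ln(A/B)$, so $I(\Omega)=0$ for every nodal domain $\Omega$.

The function $D$ solves a linear elliptic equation and is odd across $C$. Hence, at a zero of order $k$ of the normal derivative, $k$ nodal arcs enter each hemisphere. By Euler's formula, the component of $\{D=0\}$ containing $C$ cuts a hemisphere into at least three simply connected regions $O$.

Each region contains a nodal domain. Theorem 3.2, applied to $(A,B,D)$ or to $(B,A,-D)$, gives $A(O)+B(O)>8\pi$. Summing contradicts (2.1). ∎

We also need a version that uses only one of the two metrics. For $k=1$ it is the inequality of [4, 7]. It too is proved in the Appendix.

**Lemma 3.4.** *Let $A,B$ be positive and analytic, with $D=\ln(A/B)$ and $-\Delta D=A-B$. Let $\Omega$ be a nodal domain of $D$, and let $k>0$. Suppose that the nonempty smooth sets $E=\Omega\cap\{|D|>t\}$, $t>0$, satisfy*
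$$\ell_B(\partial E)^2>\tfrac12B(E)\,(8\pi k-B(E)).$$
*Then $A(\Omega)+B(\Omega)>8\pi k$.*

## 4. Proof of Theorem 1.1

We claim that $u\circ R_e=u$ for some $e$.

The claim implies the theorem. Indeed, $\pm e$ are then critical points of $u$. Let $n$ be a unit eigenvector of the Hessian of $u$ at $e$. On the great circle $n^\perp\cap\mathbb S^2$, the normal derivative vanishes to order at least two at $e$, and it vanishes at $-e$. Apply Lemma 3.3 to two orthogonal eigenvectors.

Suppose the claim is false. Then $D\not\equiv0$ for every parameter $\xi=(e,m)$.

**Step 1. Cells.** For $s\ge0$, let $N_s$ be the component of $\{|D|\le s\}$ containing $e$.

The set $N_0$ contains $-e$. Otherwise a Jordan curve on which $D$ has one sign would separate $e$ from $-e$. By comparison of areas such a curve meets its image under $R$, which contradicts $D\circ R=-D$.

Call the components of $\mathbb S^2\setminus N_s$ the *cells of level $s$*. They are simply connected, avoid $\pm e$, and grow as $s$ decreases. The longitude about $e$ has a continuous branch on each cell.

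The map $R$ permutes the cells and fixes none of them. On a fixed cell, $R$ would shift a branch of the longitude by a constant odd multiple of $\pi$, contradicting $R^2=\mathrm{id}$.

Cells depend stably on $\xi$. Identify nearby axes by small rotations. If $\|D_\xi-D_{\xi'}\|_\infty<\varepsilon$, then
$$N_s(\xi')\subset N_{s+\varepsilon}(\xi). \tag{4.1}$$
Moreover $\bigcap_{s>0}N_s=N_0$, since a decreasing intersection of continua is connected.

**Step 2. Marked points.** Say that $p$ is *marked at level $s$* if $D(p)>s$ and (3.1) holds, where $\Omega$ is the component of $\{D>s\}$ containing $p$ and $O$ is the cell of level $s$ containing $p$. A marked point remains marked at lower levels.

By Proposition 3.1, some nodal domain has $I\ge0$. Since $I$ is invariant under $R$, we may take this domain positive. By Theorem 3.2 its points are marked at level $0$.

The inequalities (3.1) are strict, so they already hold for suitable compact connected subsets of $\Omega$ and $O$. By Step 1, such a point is therefore marked at some fixed level $s>0$ for all nearby parameters.

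For $|m|$ near $1$ there is a canonical choice. By (2.2),
$$D(x)\ge2\lambda\ln\frac{|x-m|}{|x+m|}-2\|u\|_\infty .$$
So $D>1$ on a cap of fixed radius around $-m/|m|$. The $A$-mass of this cap tends to $4\pi\lambda>8\pi$ as $|m|\to1$. Hence $-m/|m|$ is marked at level $1$ whenever $|m|\ge r_1$, for some $r_1<1$.

Fix $r_0\in(r_1,1)$ and let
$$M=\{(e,m):e\in\mathbb S^2,\ m\perp e,\ |m|\le r_0\}.$$
By compactness there are $s_0>0$, a finite open cover $\{U_i\}$ of $M$, and continuous maps $p_i:U_i\to\mathbb S^2$ such that $p_i(\xi)$ is marked at level $s_0$. We may arrange that only $U_0$ meets $\partial M$ and that $p_0=-m/|m|$. Let $\{\chi_i\}$ be a subordinate partition of unity.

**Step 3. Directions.** For $\xi\in U_i\cap U_j$, say that $p_i$ and $p_j$ are *joined at level $s$* if the level $s$ cell of $p_i$ contains $p_j$ or $Rp_j$.

Let $s_{ij}$ be the supremum of such $s\in[0,s_0]$, with $s_{ij}=0$ if there is none. By (4.1), $s_{ij}$ is continuous in $\xi$. Put
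$$\kappa_{ij}=(2s_{ij}/s_0-1)_+ .$$

If $s_{ij}>0$, exactly one of $p_j$ and $Rp_j$ lies in the level $0$ cell of $p_i$. Let $\theta_{ij}$ be the change of longitude from $p_i$ to that point, within the cell. By (4.1), a joining path persists under small changes of $\xi$. So $\theta_{ij}$ is continuous on $\{s_{ij}>0\}$, and $\kappa_{ij}\theta_{ij}$ is continuous on $U_i\cap U_j$.

Where $\chi_i>0$, define a unit vector $\zeta_i\in e^\perp$ by rotating the longitude direction of $p_i$ through the angle
$$\frac{\sum_j\chi_j\kappa_{ij}\theta_{ij}}{\sum_j\chi_j\kappa_{ij}}.$$
It is continuous in $\xi$.

Suppose $p_i$ and $p_j$ are joined at level $s_0$. Then $\kappa_{ik}=\kappa_{jk}$ for all $k$, and $\theta_{ik}=\theta_{ij}+\theta_{jk}$ whenever $\kappa_{ik}>0$. Therefore $\zeta_j=\zeta_i$ if $p_j$ lies in the cell of $p_i$, and $\zeta_j=-\zeta_i$ if $Rp_j$ does.

**Step 4. Counting mass.** Being joined at level $s_0$ divides the indices with $\chi_i>0$ into classes. Each class determines a pair of cells $O,RO$, and different classes give disjoint pairs. By (3.1),
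$$A(O\cup RO)=A(O)+B(O)>8\pi.$$
By (2.1), there are at most two classes.

Call a class *mixed* if $O$ contains both some $p_i$ and some $Rp_j$. Then $A(O)>4\pi$ and $B(O)=A(RO)>4\pi$. There are two possibilities.

- One of these two masses exceeds $8\pi$. Then their sum exceeds $12\pi$.
- Neither does. Then by (3.1), $O$ contains a component of $\{D>s_0\}$ and a component of $\{D<-s_0\}$, each of $(A+B)$-mass greater than $8\pi$. The sum exceeds $16\pi$.

By (2.1) again, at most one class is mixed.

**Step 5. The degree.** Regard $L=T\mathbb S^2$ as a complex line bundle and pull it back to $M$. Define continuous sections of $L$ and $L^{\otimes2}$ by
$$\Sigma_1=\sum_i\chi_i\zeta_i,\qquad\Sigma_2=\sum_i\chi_i\,\zeta_i\otimes\zeta_i .$$

They have no common zero. If $\Sigma_2=0$, there are exactly two classes, and their directions are orthogonal. One class is not mixed, so its contribution to $\Sigma_1$ is nonzero. That contribution is orthogonal to the contribution of the other class, and hence $\Sigma_1\ne0$.

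On $\partial M$ we have $\Sigma_1=-m/|m|$. Let $\tau$ be a section of $L^{\otimes2}$ over $\mathbb S^2$ with transverse zeros; their signed number is $4$. The linear homotopy from $(\Sigma_1,\Sigma_2)$ to $(-m,\tau(e))$ does not vanish on $\partial M$. So the two sections have the same signed number of zeros in the oriented $4$-manifold $M$.

The first section has none, while the second has signed number $\pm4$. This contradiction proves the claim and Theorem 1.1. ∎

## 5. Proof of Theorem 1.2

Let $\sigma$ be the reflection in the equator. By Lemma 2.2 it suffices to prove $u\circ\sigma=u$.

### Case (a)

The normal derivative on the equator is even in $x_1$ and in $x_2$. One zero therefore gives at least four, counted with multiplicity, and Lemma 3.3 applies.

In the other two cases we may now assume that the normal derivative has no zero on the equator. We derive a contradiction.

### Case (b)

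We may assume that the monotonicity holds on $H=\{x_3<0\}$. On $H$ put
$$A=V\circ\sigma,\qquad B=V,\qquad D=u\circ\sigma-u.$$
Then $D>0$ near the equator.

We first improve Lemma 2.3 on $H$. Write
$$x=\big(\sqrt{1-y^2}\sin\psi,\ y,\ -\sqrt{1-y^2}\cos\psi\big),\qquad|\psi|<\tfrac\pi2 .$$
For $0<s\le1$, the map $\psi\mapsto s\psi$ is injective and $1$-Lipschitz, and it does not increase $B$. So a Jordan domain of $B$-mass at least $4\pi$ can be deformed into one of mass exactly $4\pi$ without increasing its $B$-perimeter.

Put $P_*(m)=P(\min\{m,4\pi\})$, which is nondecreasing and subadditive. By Lemma 2.3, every nonempty smooth open set $E\Subset H$ satisfies
$$\ell_B(\partial E)>P_*(B(E)). \tag{5.1}$$

Lemma 3.4 with $k=1$ shows that each nodal domain of $D$ in $H$ has $(A+B)$-mass greater than $8\pi$. By (2.1) there are at most two such domains. By Lemma 2.1, $D$ changes sign.

Hence there are exactly two, $\Omega_+$ and $\Omega_-$, and both are invariant under $R=R_{e_3}$. The domain $\Omega_+$ contains a collar of the equator. Since $B>A$ on $\Omega_-$, we have $B(\Omega_-)>4\pi$.

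We claim that Lemma 3.4 applies to $\Omega_+$ with $k=2$. Let $E=\{D>t\}\cap H$ be nonempty and smooth, and put $b=B(E)$.

If no component of $E$ is invariant under $R$, the components come in pairs. Then (5.1) gives
$$\ell_B(\partial E)^2>4P_*(b/2)^2\ge\tfrac12b(16\pi-b).$$

Suppose instead that a component $E'$ is invariant. A connected open invariant set contains a closed curve of odd winding number about the pole. Take such curves $\gamma\subset\Omega_-$ and $\gamma'\subset E'$.

Since $\Omega_+$ is connected, $\gamma'$ lies in the component of $H\setminus\gamma$ adjacent to the equator. So $\gamma'$ does not separate the pole from $\gamma$, and therefore it winds around $\gamma$. It follows that $\Omega_-$ lies in a hole of $E'$.

Thus two boundary curves of $E'$ each enclose $B$-mass greater than $4\pi$. By (5.1),
$$\ell_B(\partial E)^2>4P(4\pi)^2=32\pi^2\ge\tfrac12b(16\pi-b).$$

This proves the claim. The total $(A+B)$-mass of $H$ then exceeds $16\pi+8\pi$, contradicting (2.1).

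### Case (c)

Write $u=u(x)$ with $x=x_3$, and assume $u'(0)>0$.

On the great circle with unit normal $n$, the normal derivative equals $n_3u'(x_3)$. If $u'$ had two zeros in $(-1,1)$, it would have four zeros on a circle with $n_3\ne0$ small. By Lemma 3.3, $u$ would then have a second axis of symmetry and be constant. So $u'$ has at most one zero in $(-1,1)$.

If $u'>0$ on $(-1,0]$, we are in case (b). We may therefore assume that
$$G=(1-x^2)u'>0\quad\text{and}\quad V'>0\qquad\text{on }[0,1).$$
Equation (1.1) reads $G'=\lambda-V$, so that
$$(1-x^2)G''+VG=0. \tag{5.2}$$

Let $\mathcal Ly=((1-x^2)y')'+Vy$. Let $\mu$ be the solution of $\mathcal L\mu=x$ that is analytic at $x=1$ and satisfies $\mu(1)=0$.

We claim that $\mu>0$ on $(0,1)$. Put $\nu=\mu/x$ and $z=x^2(1-x^2)\nu'$. Then
$$z'=x^2\big(1-(V-2)\nu\big).$$
In particular $z<0<\nu$ to the left of $x=1$, near that point.

Suppose $\nu$ vanishes somewhere in $(0,1)$. Then there is $x_1\in(0,1)$ with $z(x_1)=0$ and $z<0<\nu$ on $(x_1,1)$. Define
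$$\mathcal My=\Big(\frac{y'}{x^2}\Big)'+\frac{V-2}{x^2(1-x^2)}\,y,\qquad h=xG.$$
By the equation for $z$ and by (5.2), on $(x_1,1)$ we have
$$\mathcal Mz=-V'\nu<0,\qquad \mathcal Mh=-\frac{2G}{x^3}-\frac{2G}{x(1-x^2)}<0.$$
Since $h(1)=z(1)=0$ and $z'(x_1)\le0$,
$$0>\int_{x_1}^1(h\,\mathcal Mz-z\,\mathcal Mh)\,dx=-\frac{h(x_1)z'(x_1)}{x_1^2}\ge0.$$
This contradiction proves the claim.

Finally let $D(x)=u(x)-u(-x)$. Then $D(0)=0$, $D'(0)>0$, and
$$\mathcal LD=V(e^{-D}-1+D)\ge0,\qquad\mathcal LD\not\equiv0.$$
Hence
$$\int_0^1xD\,dx=\int_0^1D\,\mathcal L\mu\,dx=\int_0^1\mu\,\mathcal LD\,dx+\mu(0)D'(0)>0.$$
The left side vanishes by Lemma 2.1. This contradiction completes the proof of Theorem 1.2. ∎

## Appendix. Proofs of Theorem 3.2 and Lemma 3.4

In both statements $D$ is analytic and nonconstant. It has finitely many critical values, and its level sets have measure zero. So the distribution functions below are continuous and piecewise $C^1$.

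*Proof of Theorem 3.2.* For $0\le t<t_*=\max_\Omega D$, put $E_t=\Omega\cap\{D>t\}$ and
$$a=\frac{A(E_t)}{8\pi},\qquad b=\frac{B(E_t)}{8\pi},\qquad p=-a',\qquad r=-b',\qquad y=a-b.$$
The divergence theorem gives $\int_{\partial E_t}|\nabla D|=8\pi y>0$ at regular levels. By the coarea formula, the Cauchy–Schwarz inequality and Lemma 2.3,
$$2py>a(1-a)\ \text{ if }A(O)\le8\pi,\qquad 2ry>b(1-b)\ \text{ if }B(O)\le8\pi. \tag{A.1}$$

The function $f(p,r)=(p-r)\ln(p/r)$ is convex and homogeneous of degree one. Applying Jensen's inequality on each level set, $I(\Omega)\ge0$ yields
$$\int_0^{t_*}f(p,r)\,dt\le\int_0^{t_*}y\,dt. \tag{A.2}$$
It therefore suffices, whenever part of (3.1) fails, to find $\Phi(t)$ with
$$\Phi(0)\ge0,\qquad\Phi(t_*-)=0,\qquad f+\Phi'>y, \tag{A.3}$$
since this contradicts (A.2).

*Suppose $A(O)\le4\pi$.* Then $a\le\frac12$. Take
$$\Phi=y^2g,\qquad g=\frac{1-2a}{a(1-a)}\ge0 .$$
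Since $y\le a$, we have $\Phi(t_*-)=0$. Also
$$\Phi'=-2yg(p-r)+py^2\Big(g^2+\frac2{a(1-a)}\Big).$$
Using $f\ge(p-r)_+^2/p$ and (A.1),
$$f+\Phi'\ge\frac{\big((p-r)_+-pyg\big)^2}{p}+\frac{2py^2}{a(1-a)}>y.$$
So (A.3) holds.

*Suppose $A(O)\le8\pi$, $B(O)\le8\pi$ and $a(0)+b(0)\le1$.* Take
$$\Phi=y\,\theta,\qquad\theta=\ln\frac{a(1-a)}{b(1-b)}.$$
Since $a(1-a)-b(1-b)=y(1-a-b)$, we have $\Phi(0)\ge0$. Since $a/b$ is bounded above and below, $\Phi(t_*-)=0$.

With $\eta=\ln(p/r)-\theta$,
$$f-p(\theta+1-e^{-\theta})-r(1-\theta-e^\theta)=p(e^{-\eta}-1+\eta)+r(e^\eta-1-\eta)\ge0.$$
Therefore
$$
\begin{aligned}
f+\Phi'&\ge p\Big[1-e^{-\theta}-\frac{y(1-2a)}{a(1-a)}\Big]+r\Big[1-e^{\theta}+\frac{y(1-2b)}{b(1-b)}\Big]\\
&=y^2\Big[\frac p{a(1-a)}+\frac r{b(1-b)}\Big]>y,
\end{aligned}
$$
by (A.1). So (A.3) holds again. ∎

*Proof of Lemma 3.4.* Let $\epsilon=\pm1$ be the sign of $D$ on $\Omega$. Let $a(t)$ and $b(t)$ be the $A$- and $B$-masses of $E_t=\Omega\cap\{|D|>t\}$. Then $a'=e^{\epsilon t}b'$ and $\int_{\partial E_t}|\nabla D|=\epsilon(a-b)$.

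By the Cauchy–Schwarz inequality and the hypothesis,
$$-2\epsilon b'(a-b)>b(8\pi k-b).$$
Put $\Psi=a(8\pi k-a)-e^{\epsilon t}b(8\pi k-b)$. Then
$$\epsilon\Psi'=e^{\epsilon t}\big[-2\epsilon b'(a-b)-b(8\pi k-b)\big]>0.$$
The function $\Psi$ vanishes at the top level, so at $t=0$
$$0>\epsilon\Psi=\epsilon(a-b)(8\pi k-a-b).$$
Since $\epsilon(a-b)>0$, we conclude that $a(0)+b(0)>8\pi k$. ∎
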